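\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\hV}{\widehat{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{Minimizers of the Bogoliubov free energy functional\\[4pt]
\large A short proof by Gaussian smoothing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Napi\'orkowski, Reuvers and Solovej
that the Bogoliubov free energy functional has minimizers. One argument covers
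the canonical and the grand canonical problem at every temperature $T\geq0$.
It compares the weak limit of a minimizing sequence with its convolution with a
Gaussian, and uses neither a cut-off nor Euler--Lagrange equations. The phase
transition of the model is recovered as well.
\end{abstract}

\tableofcontents

\section{Introduction}

Bogoliubov's theory \cite{Bog} describes an interacting Bose gas as a
condensate surrounded by a cloud of paired excitations. It becomes a
variational principle if one evaluates the free energy of the gas in
translation-invariant quasi-free states with a condensate. The resulting model
goes back to Critchley and Solomon \cite{CriSol}. Its mathematical theory is
due to Napi\'orkowski, Reuvers and Solovej, who proved that equilibrium states
exist \cite{NRS1} and analysed them at low density \cite{NRS2}. The aim of this
note is to simplify the existence proof.

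We let $dp$ denote $(2\pi)^{-3}$ times Lebesgue measure on $\R^3$, while $dx$ is
Lebesgue measure itself, and we write $\hV(p)=\int e^{-ipx}V(x)dx$ for the
Fourier transform of the pair potential. A \emph{state} is an element of
\[
\cD=\bigl\{(\gamma,\alpha,\rho_0)\ \big|\ \gamma\in L^1((1+p^2)dp),\
\gamma\geq0,\ \alpha^2\leq\gamma(1+\gamma),\ \rho_0\geq0\bigr\}.
\]
Here $\gamma$ is the momentum distribution, the real function $\alpha$
describes pairing, and $\rho_0$ is the density of the condensate. The
\emph{density} of the state is $\rho=\rho_0+\int\gamma$. At temperature
$T\geq0$ and chemical potential $\mu\in\R$, the \emph{Bogoliubov free energy
functional} is
\[
\cF=\cE+\tfrac12\hV(0)\rho^2-\mu\rho,\qquad
\cE(\gamma,\alpha,\rho_0)=\int p^2\gamma\,dp-TS(\gamma,\alpha)
+W(\gamma,\alpha,\rho_0),
\]
with
\begin{equation}\label{W}
W=\rho_0\int\hV(\gamma+\alpha)\,dp+\frac12\iint\hV(p-q)
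\bigl(\gamma(p)\gamma(q)+\alpha(p)\alpha(q)\bigr)\,dp\,dq.
\end{equation}
The entropy is $S(\gamma,\alpha)=\int s(\gamma(p),\alpha(p))\,dp$, where
\[
s=(\beta+\tfrac12)\ln(\beta+\tfrac12)-(\beta-\tfrac12)\ln(\beta-\tfrac12),
\qquad \beta=\sqrt{(\gamma+\tfrac12)^2-\alpha^2}.
\]
In the \emph{grand canonical problem} one minimizes $\cF$ over $\cD$. In the
\emph{canonical problem} one sets $\mu=0$ and minimizes over the states of a
given density.

The difficulty is that $s$ grows only logarithmically, so that a minimizing
sequence may concentrate. In \cite{NRS1} this is overcome in several stages.
For $T>0$ the two densities are fixed, a Lagrange multiplier and a cut-off
$\gamma\leq\kappa/p^2$ are introduced, and pointwise bounds that survive the
limit $\kappa\to\infty$ are extracted from the Euler--Lagrange equations. The
case $T=0$ is then reached by a second compactness argument as $T\to0$.

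Oldenburg \cite{Old} found a direct proof for the grand canonical problem at
$T=0$. In that case his result is more general than both \cite{NRS1} and this
note, as it needs neither radial symmetry nor smoothness of $\hV$. His proof
also proceeds through a cut-off, Euler--Lagrange equations and uniform pointwise
bounds, and it takes several lemmas from \cite{NRS1}. These methods were adapted
to a lattice model in \cite{MokNap}. For the functional above at $T>0$, and for
its canonical version, we know of no proof besides the original one.

The proof below treats all four cases together and does not rely on any result
of these papers.

\section{Main results and sketch of proof}

The potential is always taken to be radial, with
\begin{equation}\label{assV}
V\geq0,\qquad \hV\geq0,\qquad V\not\equiv0,\qquad V,\hV\in L^1(\R^3).
\end{equation}
Then $V$ and $\hV$ are bounded and continuous, $\hV\leq\hV(0)$, and $\hV(0)>0$.

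\subsection{Existence of minimizers}

\begin{theorem}[Existence of minimizers]\label{thm:main}
Let $T\geq0$, and suppose that, as $p\to0$,
\begin{equation}\label{ass0}
\hV(0)-\hV(p)=
\begin{cases}
o(|p|)&\text{if }T>0,\\
O(p^2)&\text{if }T=0.
\end{cases}
\end{equation}
Then the grand canonical problem has a minimizer for every $\mu\in\R$, and the
canonical problem has a minimizer for every density $\rho\geq0$.
\end{theorem}

This contains Theorems 2.1--2.4 of \cite{NRS1}. There one assumes
\eqref{assV}, together with $\hV\in C^1$ for $T>0$, $\hV\in C^3$ for $T=0$, and
global bounds on the derivatives. Since $\hV$ is even, $\nabla\hV(0)=0$, and
\eqref{ass0} follows by Taylor's theorem.

\subsection{Structure of minimizers and phase transition}

The tools of the existence proof also give the remaining results on minimizers
proved in \cite{NRS1}, namely Corollary 2.1 and Theorems 2.5--2.7 there. The
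statements apply to both problems.

\begin{corollary}[Purity at $T=0$]\label{cor:pure}
Every minimizer at $T=0$ has $\alpha^2=\gamma(1+\gamma)$ almost everywhere.
\end{corollary}

\begin{theorem}[Condensation and pairing]\label{thm:pair}
A minimizer has $\rho_0=0$ if and only if $\alpha\equiv0$.
\end{theorem}

\begin{theorem}[Phase transition]\label{thm:phase}
Fix $\mu>0$ in the grand canonical problem, or $\rho>0$ in the canonical one.
There are $0<T_1<T_2$ such that all minimizers have $\rho_0>0$ when
$0\leq T\leq T_1$, and $\rho_0=0$ when $T\geq T_2$.
\end{theorem}

\subsection{Sketch of proof and set-up of the paper}

We allow a radial minimizing sequence to concentrate, and take its limit in the
sense of measures. We then convolve the limit with a Gaussian of width $h$. This
gives a state of the same density, and it costs at most $o(h)$ in energy if
$T>0$, and $O(h^2)$ if $T=0$.

Suppose the limit has singular mass away from the origin. By radial symmetry
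this mass lives on spheres, so after smoothing its height is at most of order
$1/h$. For $T>0$ this forces a gain in entropy of order at least $h$. For $T=0$
it creates room in the constraint $\alpha^2\leq\gamma(1+\gamma)$, which is worth
much more than $h^2$ in kinetic energy. In both cases the gain exceeds the cost,
which is impossible. So the singular part is an atom at the origin, and such an
atom can be moved into the condensate.

The comparison of cost and gain is the new step. The elementary bounds at the
start of Section \ref{sec:prelim}, the treatment of the atom, and the insight
that radial symmetry prevents concentration at $p\neq0$ come from \cite{NRS1}.
Passing to measures whose singular part carries no entropy is a classical device
\cite{GofSer,DemTem}; for its use with the Bose entropy see \cite{BGT,BaeSeo}.
Testing a minimizer against its own heat flow is the idea behind the flow
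interchange method of \cite{MMS}. Translations in momentum, of which our
convolution is an average, are used as trial states in \cite{Old}.

Section \ref{sec:prelim} collects the inequalities we need and proves Corollary
\ref{cor:pure}. Theorem \ref{thm:main} is proved in Section \ref{sec:exist}, and
Theorems \ref{thm:pair} and \ref{thm:phase} in Section \ref{sec:phase}.

\section{Preliminaries}\label{sec:prelim}

The pair $(\gamma,\alpha)$ of a state takes its values in the closed convex set
\[
K=\bigl\{(\gamma,\alpha)\in\R^2\ \big|\ \phi(\gamma,\alpha)\geq0\bigr\},
\qquad \phi(\gamma,\alpha):=\gamma+\tfrac12-\sqrt{\alpha^2+\tfrac14}.
\]
On $K$ we have $|\alpha|<\gamma+\frac12$ and $\beta\geq\frac12$. The function
$\beta$ is concave there, being the geometric mean of
$\gamma_\pm:=\gamma+\frac12\pm\alpha$. Moreover,
\begin{equation}\label{sprime}
\frac{ds}{d\beta}=\ln\frac{\beta+\frac12}{\beta-\frac12}\geq\frac1\beta .
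\end{equation}
Thus $s$ is increasing and concave in $\beta$, and hence concave on $K$.
Maximizing $s(\gamma,0)-\eps p^2\gamma$ over $\gamma$ gives, for $\eps>0$,
\begin{equation}\label{sbound}
0\leq s(\gamma,\alpha)\leq s(\gamma,0)\leq\eps p^2\gamma+\ell_\eps(p),
\qquad \ell_\eps(p):=-\ln\bigl(1-e^{-\eps p^2}\bigr),
\end{equation}
and $\int\ell_\eps=C\eps^{-3/2}$. In particular,
$TS\leq\frac12\int p^2\gamma+CT^{5/2}$.

Let $\cM$ be the space of finite signed measures on $\R^3$; a function $u$ is
identified with the measure $u\,dp$. The pairing function of a state lies in
$L^1+L^2$, because
\begin{equation}\label{split}
\|\alpha\one_{\{\gamma>1\}}\|_1\leq\sqrt2\,\rho,\qquad
\|\alpha\one_{\{\gamma\leq1\}}\|_2^2\leq2\rho .
\end{equation}
For $u\in\cM+L^2$ the transform $\check u(x)=\int e^{ipx}\,du(p)$ lies in
$L^\infty+L^2$, and so in $L^2(V\,dx)$, whose norm we denote by $\|\cdot\|_V$.
By Plancherel's theorem the double integral in \eqref{W} equals
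$\|\check\gamma\|_V^2+\|\check\alpha\|_V^2$, and
\begin{equation}\label{Wx}
W(\gamma,\alpha,\rho_0)=\tfrac12\|\check\gamma+\rho_0\|_V^2
+\tfrac12\|\check\alpha+\rho_0\|_V^2-\hV(0)\rho_0^2 .
\end{equation}
We use \eqref{Wx} to define $W$ for arguments in $\cM+L^2$. For a state,
$\gamma+\alpha\geq-\frac12$ gives
\begin{equation}\label{coercive}
\cF\geq\frac12\int p^2\gamma-CT^{5/2}-\tfrac12\|\hV\|_1\,\rho
+\tfrac12\hV(0)\rho^2-\mu\rho .
\end{equation}

\begin{lemma}[Semicontinuity of the entropy]\label{lem:usc}
If $K$-valued functions $(\gamma^n,\alpha^n)$ converge to $(\gamma,\alpha)$
almost everywhere, and $\int p^2\gamma^n\leq M$, then
$\limsup_n S(\gamma^n,\alpha^n)\leq S(\gamma,\alpha)$.
\end{lemma}

\begin{proof}
Fatou's lemma for $\eps p^2\gamma^n+\ell_\eps-s(\gamma^n,\alpha^n)\geq0$ gives
$\limsup_nS(\gamma^n,\alpha^n)\leq S(\gamma,\alpha)+\eps M$. Let $\eps\to0$.
\end{proof}

The next lemma shows that the function $\phi$, which measures the room in the
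constraint, can be traded for energy at zero temperature.

\begin{lemma}[Lowering $\gamma$ at $T=0$]\label{lem:lower}
Let $T=0$. For each state $z=(\gamma,\alpha,\rho_0)$ there is a state $z'$ of
the same density with $\cE(z')\leq\cE(z)-\int p^2\phi(\gamma,\alpha)\,dp$.
\end{lemma}

\begin{proof}
Note that $0\leq\phi\leq\gamma$, and put $I=\int\hV(\gamma+\alpha)$. If $I>0$,
then $\cE(z)\geq\int p^2\phi$, and we take $z'=(0,0,\rho)$, for which
$\cE(z')=0$. If $I\leq0$, we take $z'=(\gamma-\phi,\alpha,\rho_0+\int\phi)$.
This lowers the kinetic energy by $\int p^2\phi$. Since $\hV\geq0$, the double
integral in \eqref{W} does not increase, and the other term in \eqref{W} becomes
at most $(\rho_0+\int\phi)I\leq\rho_0I$.
\end{proof}

A minimizer at $T=0$ therefore has $\phi=0$ almost everywhere, which is
Corollary \ref{cor:pure}.

\begin{lemma}[Gain from additional particles]\label{lem:gain}
Let $(\gamma,\alpha)\in K$ and let $a,b$ be real numbers with $|b|\leq a$. Then
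$(\gamma',\alpha'):=(\gamma+a,\alpha+b)\in K$, and
\[
s(\gamma',\alpha')-s(\gamma,\alpha)\geq\frac{a}{2\gamma'+1},\qquad
\phi(\gamma',\alpha')\geq\frac{a}{2(2\gamma+1)(2\gamma'+1)} .
\]
\end{lemma}

\begin{proof}
Put $y=2a/(2\gamma+1)$. Since $0<\gamma_\pm\leq2\gamma+1$,
\[
\frac{\beta'^2}{\beta^2}
=\Bigl(1+\frac{a+b}{\gamma_+}\Bigr)\Bigl(1+\frac{a-b}{\gamma_-}\Bigr)\geq1+y .
\]
In particular $\beta'^2-\frac14\geq y/4$, and $(\gamma',\alpha')\in K$. By
\eqref{sprime}, $s$ increases by at least
$\frac12\ln(1+y)\geq\frac{y}{2(1+y)}$, which is the first bound. The second
follows from
\[
\phi(\gamma',\alpha')
=\frac{\beta'^2-\frac14}{\gamma'+\frac12+\sqrt{\alpha'^2+\frac14}}
\geq\frac{y/4}{2\gamma'+1}.\qedhere
\]
\end{proof}

Finally, we introduce the Gaussian $g_h(p)=\pi^{3/2}h^{-3}e^{-p^2/4h^2}$, which
satisfies
\[
\int g_h=1,\qquad\int p^2g_h=6h^2,\qquad\check g_h(x)=e^{-h^2x^2}.
\]
For $u\in\cM+L^2$ we write $u_h=u*g_h$. If $(\gamma,\alpha)$ is the pair of a
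state, Jensen's inequality shows that
\begin{equation}\label{jensen}
(\gamma_h,\alpha_h)\text{ is $K$-valued},\qquad
S(\gamma_h,\alpha_h)\geq S(\gamma,\alpha).
\end{equation}
As $h\to0$, $u_h$ converges almost everywhere to the density of the absolutely
continuous part of $u$. Indeed, Lebesgue's differentiation theorem
\cite[Theorem 3.22]{Fol} says this for averages over balls, and $g_h$ is a
mixture of normalized indicator functions of balls.

The last lemma is a version of Strauss's radial estimate \cite{Str}.

\begin{lemma}[Radial bound]\label{lem:radial}
If $u\in\cM$ is rotation invariant, then $h\sup_p p^2|u_h(p)|$ is bounded in
$h>0$. If in addition $u\in L^1$, it tends to zero as $h\to0$.
\end{lemma}

\begin{proof}
The function $u_h$ is smooth, radial and vanishes at infinity, so
\[
r^2|u_h(r)|\leq\int_r^\infty t^2|u_h'(t)|\,dt\leq C\|\nabla u_h\|_1 .
\]
Now $h\|\nabla u_h\|_1\leq\|\nabla g_1\|_1\,|u|(\R^3)$ for every $u\in\cM$.
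For $u\in C_c^1$ we also have $\|\nabla u_h\|_1\leq\|\nabla u\|_1$. By density,
$h\|\nabla u_h\|_1\to0$ for every $u\in L^1$.
\end{proof}

\section{Existence of minimizers}\label{sec:exist}

Fix $T\geq0$ and one of the two problems.

\subsection{The limit of a minimizing sequence}

By \eqref{coercive} the infimum $F$ of the problem is finite, and along a
minimizing sequence $(\gamma^n,\alpha^n,\rho_0^n)$ the density and
$\int p^2\gamma^n$ are bounded. We may take $\gamma^n$ and $\alpha^n$ radial.
Indeed, averaging over $O(3)$ preserves the constraint, the density and the
kinetic energy, and it does not increase $-S$ or $W$, which are rotation
invariant and convex in $(\gamma,\alpha)$.

By \eqref{split} and weak compactness we can pass to a subsequence along which
$\rho_0^n\to\rho_0$ and
\begin{equation}\label{weak}
\int f\gamma^n\to\int f\,d\Gamma,\qquad\int f\alpha^n\to\int f\,dA
\qquad\text{for all }f\in C_0(\R^3)\cap L^2(\R^3).
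\end{equation}
Here $0\leq\Gamma\in\cM$ and $A\in\cM+L^2$ are rotation invariant. The bound on
the kinetic energy prevents loss of mass at infinity, so the densities converge
to $\rho:=\rho_0+\Gamma(\R^3)$. In the canonical case this is the prescribed
density. In either case,
\[
e:=\lim_{n\to\infty}\cE(\gamma^n,\alpha^n,\rho_0^n)=F-\tfrac12\hV(0)\rho^2+\mu\rho,
\]
and therefore
\begin{equation}\label{e}
\cE(z)\geq e\quad\text{for every state $z$ of density $\rho$}.
\end{equation}
It suffices to find a state of density $\rho$ with $\cE\leq e$. Consider the
Lebesgue decompositions
\[
\Gamma=\gamma\,dp+\sigma,\qquad A=\alpha\,dp+\tau ,
\]
with $\sigma$ and $\tau$ singular. By uniqueness, all four parts are rotation
invariant.

\begin{proposition}[Energy of the limit]\label{prop:limit}
The pairs $(\Gamma_h,A_h)$ and $(\gamma,\alpha)$ are $K$-valued,
$|\tau|\leq\sigma$, and
\begin{equation}\label{lsc}
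\int p^2\,d\Gamma-TS(\gamma,\alpha)+W(\Gamma,A,\rho_0)\leq e .
\end{equation}
\end{proposition}

\begin{proof}
The bound $|\alpha^n|\leq\gamma^n+\frac12$ gives $\pm A\leq\Gamma+\frac12dp$.
Comparing singular parts, we get $|\tau|\leq\sigma$. Next,
\[
(\gamma^n_h,\alpha^n_h)\xrightarrow{\ n\to\infty\ }(\Gamma_h,A_h)
\xrightarrow{\ h\to0\ }(\gamma,\alpha),
\]
where the first limit holds pointwise by \eqref{weak}, and the second almost
everywhere. By \eqref{jensen} all these pairs are $K$-valued. Their kinetic
energies are uniformly bounded for $h\leq1$. Thus \eqref{jensen} and two
applications of Lemma \ref{lem:usc} give
\[
\limsup_{n\to\infty}S(\gamma^n,\alpha^n)\leq\limsup_{h\to0}S(\Gamma_h,A_h)
\leq S(\gamma,\alpha).
\]
Clearly $\int p^2d\Gamma\leq\liminf\int p^2\gamma^n$. Finally, if
$f\in L^2(V\,dx)$, then $Vf\in L^1\cap L^2$ has its Fourier transform in
$C_0\cap L^2$. Hence \eqref{weak} implies that $\check\gamma^n\to\check\Gamma$
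and $\check\alpha^n\to\check A$ weakly in $L^2(V\,dx)$. By \eqref{Wx},
$W(\Gamma,A,\rho_0)\leq\liminf W(\gamma^n,\alpha^n,\rho_0^n)$.
\end{proof}

\subsection{No concentration away from the origin}

\begin{proposition}\label{prop:origin}
The measure $\sigma$ is supported at $p=0$.
\end{proposition}

\begin{proof}
For $0<h\leq1$ we test \eqref{e} with $z_h=(\Gamma_h,A_h,\rho_0)$, which is a
state of density $\rho$.

\emph{Step 1: The cost of smoothing.} The kinetic energy of $z_h$ is
$\int p^2d\Gamma+6h^2\Gamma(\R^3)$. In position space, smoothing is
multiplication by $\theta=e^{-h^2x^2}\in[0,1]$. For $w\in\mathbb{C}$, convexity
gives
\[
|\theta w+\rho_0|^2=|\theta(w+\rho_0)+(1-\theta)\rho_0|^2
\leq|w+\rho_0|^2+(1-\theta)\rho_0^2 .
\]
Using this in \eqref{Wx} with $w=\check\Gamma(x)$ and $w=\check A(x)$, we obtain
$W(z_h)\leq W(\Gamma,A,\rho_0)+\rho_0^2\,\omega(h)$, where
\[
\omega(h):=\int V(x)\bigl(1-e^{-h^2x^2}\bigr)dx
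=\int\bigl(\hV(0)-\hV(hq)\bigr)g_1(q)\,dq .
\]
Together with \eqref{lsc}, this yields
\begin{equation}\label{cost}
\cE(z_h)\leq e+\eta(h)-T\bigl[S(\Gamma_h,A_h)-S(\gamma,\alpha)\bigr],
\qquad\eta(h):=6\rho h^2+\rho^2\omega(h).
\end{equation}
By \eqref{ass0}, the boundedness of $\hV$ and dominated convergence,
$\eta(h)=o(h)$ if $T>0$, and $\eta(h)=O(h^2)$ if $T=0$.

\emph{Step 2: The singular mass after smoothing.} Fix $r>0$, and let
$m=\sigma(\{|p|>r\})$. If $|q|>r$, the region $\{|p|>r\}$ contains a half-space
whose boundary passes through $q$. It therefore carries at least half the mass
of $g_h(\cdot-q)$, so that
\begin{equation}\label{mass}
\int_{|p|>r}\sigma_h\,dp\geq\frac m2 .
\end{equation}
By Lemma \ref{lem:radial} there are a constant $C_r$ and a function
$\eps_r(h)\to0$ with
\begin{equation}\label{height}
2\Gamma_h+1\leq\frac{C_r}{h},\qquad 2\gamma_h+1\leq\frac{\eps_r(h)}{h}
\qquad\text{on }\{|p|>r\}.
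\end{equation}
Also $(\Gamma_h,A_h)=(\gamma_h+\sigma_h,\alpha_h+\tau_h)$, with
$(\gamma_h,\alpha_h)\in K$ and $|\tau_h|\leq\sigma_h$. So Lemma \ref{lem:gain}
applies at every $p$.

\emph{Step 3: The gain for $T>0$.} By \eqref{jensen}, Lemma \ref{lem:gain},
\eqref{mass} and \eqref{height},
\[
S(\Gamma_h,A_h)-S(\gamma,\alpha)\geq S(\Gamma_h,A_h)-S(\gamma_h,\alpha_h)
\geq\int\frac{\sigma_h}{2\Gamma_h+1}\,dp\geq\frac{mh}{2C_r}.
\]
Since $\cE(z_h)\geq e$, \eqref{cost} gives $Tmh\leq2C_r\eta(h)=o(h)$. Hence
$m=0$.

\emph{Step 4: The gain for $T=0$.} Lemma \ref{lem:lower} and \eqref{e} show that
$\cE(z_h)-e\geq\int p^2\phi(\Gamma_h,A_h)\,dp$. By \eqref{cost}, Lemma
\ref{lem:gain}, \eqref{mass} and \eqref{height},
\[
\eta(h)\geq\int\frac{p^2\sigma_h}{2(2\gamma_h+1)(2\Gamma_h+1)}\,dp
\geq\frac{mr^2h^2}{4C_r\,\eps_r(h)} .
\]
As $\eta(h)=O(h^2)$ and $\eps_r(h)\to0$, we again find $m=0$.

Since $r>0$ was arbitrary, the proposition follows.
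\end{proof}

\subsection{Construction of the minimizer}

What remains is the comparison used for mass at the origin in
\cite[Subsection 4.5]{NRS1}, which in the present setting involves no error
terms.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Propositions \ref{prop:limit} and \ref{prop:origin}, $\sigma=a\delta_0$ and
$\tau=b\delta_0$ with $|b|\leq a$. Thus $\check\Gamma=\check\gamma+a$ and
$\check A=\check\alpha+b$, and \eqref{Wx} becomes
\begin{align*}
W(\Gamma,A,\rho_0)={}&\tfrac12\|\check\gamma\|_V^2+\tfrac12\|\check\alpha\|_V^2
+(\rho_0+a)\int\hV\gamma+(\rho_0+b)\int\hV\alpha\\
&+\hV(0)\Bigl[\rho_0(a+b)+\tfrac12(a^2+b^2)\Bigr].
\end{align*}
The last line is non-negative, and $|\rho_0+b|\leq\rho_0+a$. Choose
$\tilde\alpha=\pm\alpha$ such that $\int\hV\tilde\alpha\leq0$. Then
\[
W(\Gamma,A,\rho_0)\geq W(\gamma,\tilde\alpha,\rho_0+a).
\]
Since $S(\gamma,\tilde\alpha)=S(\gamma,\alpha)$ and
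$\int p^2\gamma=\int p^2d\Gamma$, it follows from \eqref{lsc} that
$\cE(\gamma,\tilde\alpha,\rho_0+a)\leq e$. This state has density $\rho$, so it
is a minimizer.
\end{proof}

\begin{remark}
The proof works in any dimension $d\geq1$. Apart from constants, the only
changes are that $p^2$ becomes $|p|^{d-1}$ in Lemma \ref{lem:radial}, and that
$\int\ell_\eps=C\eps^{-d/2}$, so $T^{5/2}$ becomes $T^{1+d/2}$.
\end{remark}

\section{Phase transition}\label{sec:phase}

Let $(\gamma,\alpha,\rho_0)$ be a minimizer of either problem. It minimizes
$\cE$ among the states of its own density $\rho$. In particular,
$\cE(\gamma,\alpha,\rho_0)\leq\cE(0,0,\rho)=0$. Let $B$ be the ball centred at
the origin with $\int_Bdp=1$.

\begin{proof}[Proof of Theorem \ref{thm:pair}]
Suppose $\rho_0=0$. If $T=0$, then $\int p^2\gamma\leq\cE\leq0$, so
$\gamma\equiv\alpha\equiv0$. If $T>0$, replacing $\alpha$ by $0$ does not
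increase $W$, and it strictly increases $S$ unless $\alpha\equiv0$.

Conversely, suppose $\alpha\equiv0$ and $\rho_0>0$. For small $\eps>0$ consider
$(\gamma+\eps^2\one_B,-\eps\one_B,\rho_0-\eps^2)$. Since
$(\gamma+\frac12+\eps^2)^2-\eps^2\geq(\gamma+\frac12)^2$, this is a state whose
entropy is at least $S(\gamma,0)$. It has density $\rho$, and $\cE$ has changed
by at most $-\eps\rho_0\int_B\hV+O(\eps^2)<0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:phase}]
\emph{Step 1: Low temperatures.} Here we follow \cite{NRS1}. Suppose $\rho_0=0$,
and choose $r>0$ with $\hV(p)\geq\frac12\hV(0)$ for $|p|\leq2r$. By
\eqref{sbound},
\[
0\geq\cE\geq\frac{r^2}{2}\int_{|p|>r}\gamma
+\frac{\hV(0)}4\Bigl(\int_{|p|\leq r}\gamma\Bigr)^2-CT^{5/2}.
\]
Hence $\rho\leq C_V(T^{5/2}+T^{5/4})$, with $C_V$ depending only on $V$. For
small $T$ this is impossible in the canonical problem. In the grand canonical
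problem it makes the lower bound $\cF\geq-CT^{5/2}-\mu\rho$ larger than
$\cF(0,0,\mu/\hV(0))=-\mu^2/(2\hV(0))$ for small $T$, which is again impossible.

\emph{Step 2: High temperatures.} Suppose $\rho_0>0$. Then $\rho$ is bounded
independently of $T$. This needs proof only in the grand canonical case, where
\[
0=\frac{\partial\cF}{\partial\rho_0}=\hV(0)\rho-\mu+\int\hV(\gamma+\alpha)
\geq\hV(0)\rho-\mu-\tfrac12\|\hV\|_1 .
\]
For $0<\eps\leq\rho_0$ consider the state
$(\gamma+\eps\one_B,\alpha,\rho_0-\eps)$. By Lemma \ref{lem:gain} and Jensen's
inequality, the entropy has increased by at least
$\eps\int_B(2\gamma+2\eps+1)^{-1}dp\geq\eps/(2\rho+1)$. The other terms in $\cE$
have changed by
\[
\eps\int_B\bigl(p^2+\rho_0\hV+\hV*\gamma\bigr)\,dp
-\eps\int\hV(\gamma+\alpha)\,dp+O(\eps^2).
\]
Using minimality and letting $\eps\to0$, we conclude that
\[
T\leq(2\rho+1)\Bigl(\int_Bp^2\,dp+\hV(0)\rho+\tfrac12\|\hV\|_1\Bigr).
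\]
So $\rho_0>0$ is impossible for large $T$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BaeSeo} G.-C. Bae, J. Seok: Measure-valued free-energy minimizers for
trapped bosons with repulsive Coulomb interaction. arXiv:2608.26900 (2026)

\bibitem{BGT} N. Ben Abdallah, I. M. Gamba, G. Toscani: On the minimization
problem of sub-linear convex functionals. Kinet. Relat. Models \textbf{4},
857--871 (2011)

\bibitem{Bog} N. N. Bogoliubov: On the theory of superfluidity. J. Phys. (USSR)
\textbf{11}, 23--32 (1947)

\bibitem{CriSol} R. H. Critchley, A. I. Solomon: A variational approach to
superfluidity. J. Stat. Phys. \textbf{14}, 381--393 (1976)

\bibitem{DemTem} F. Demengel, R. Temam: Convex functions of a measure and
applications. Indiana Univ. Math. J. \textbf{33}, 673--709 (1984)

\bibitem{Fol} G. B. Folland: Real Analysis, 2nd edn. Wiley, New York (1999)

\bibitem{GofSer} C. Goffman, J. Serrin: Sublinear functions of measures and
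variational integrals. Duke Math. J. \textbf{31}, 159--178 (1964)

\bibitem{MMS} D. Matthes, R. J. McCann, G. Savar\'e: A family of nonlinear
fourth order equations of gradient flow type. Commun. Partial Differ. Equ.
\textbf{34}, 1352--1397 (2009)

\bibitem{MokNap} N. Mokrza\'nski, M. Napi\'orkowski: The
Bogoliubov--Bose--Hubbard model: existence of minimizers and absence of quantum
phase transition. arXiv:2410.14394 (2024)

\bibitem{NRS1} M. Napi\'orkowski, R. Reuvers, J. P. Solovej: The Bogoliubov free
energy functional I: Existence of minimizers and phase diagram. Arch. Ration.
Mech. Anal. \textbf{229}, 1037--1090 (2018). arXiv:1511.05935

\bibitem{NRS2} M. Napi\'orkowski, R. Reuvers, J. P. Solovej: The Bogoliubov free
energy functional II: The dilute limit. Commun. Math. Phys. \textbf{360},
347--403 (2018). arXiv:1511.05953

\bibitem{Old} J. Oldenburg: On ground states of the Bogoliubov energy
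functional: A direct proof. J. Math. Phys. \textbf{62}, 071902 (2021).
arXiv:2103.01672

\bibitem{Str} W. A. Strauss: Existence of solitary waves in higher dimensions.
Commun. Math. Phys. \textbf{55}, 149--162 (1977)

\end{thebibliography}

\end{document}
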